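\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage{esint}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\def\bR{\mathbb{R}}
\def\bZ{\mathbb{Z}}
\def\bE{\mathbb{E}}
\def\cA{\mathcal{A}}
\def\cD{\mathcal{D}}
\def\cE{\mathcal{E}}
\def\cG{\mathcal{G}}
\def\cK{\mathcal{K}}
\def\cL{\mathcal{L}}
\def\cM{\mathcal{M}}
\def\cR{\mathcal{R}}
\def\cS{\mathcal{S}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title[Non-local operators with measurable coefficients]{Exact entropy conditions for the boundedness of non-local operators with spatially measurable coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

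\begin{abstract}
Let $\cL^a$ be the non-local operator with kernel $a(x,y)|y|^{-d-\alpha}$, where $a$ is bounded and measurable. Its boundedness from $H^\alpha_{p,w}$ to $L_{p,w}$, for $1<p<\infty$ and $w\in A_p$, is known when $a$ is H\"older or square-Dini continuous in $x$. We prove it under a multiscale entropy condition which contains these cases and requires no continuity. For two natural families of coefficient classes we obtain necessary and sufficient conditions. In particular, all coefficients satisfying
\[
|a(x,y)-a(x',y)|\le\varpi(|x-x'|)+\rho(Z(x),Z(x')),
\]
with $Z$ an arbitrary measurable map into a bounded metric space $(\Theta,\rho)$, give bounded operators if and only if the concave modulus $\varpi$ is square-Dini and Talagrand's functional $\gamma_2(\Theta,\rho)$ is finite. As an application, we solve non-local elliptic equations whose coefficients have finite entropy and small mean oscillation, with no rate of decay imposed on the oscillation.
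\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the operator
\begin{equation}\label{op}
\cL^au(x)=(2-\alpha)\int_{\bR^d}\big(u(x+y)-u(x)-\chi_\alpha(y)\,y\cdot\nabla u(x)\big)\,a(x,y)\frac{dy}{|y|^{d+\alpha}},
\end{equation}
where $0<\alpha<2$ and $\chi_\alpha=1_{\alpha>1}+1_{\alpha=1}1_{B_1}$, and the equation
\begin{equation}\label{eqn}
\lambda u-\cL^au=f\quad\text{in}\quad\bR^d .
\end{equation}
The coefficient $a$ is bounded, has no regularity in $y$, and satisfies the usual cancellation condition when $\alpha=1$. An $L_p$-theory for \eqref{eqn} begins with the inequality
\begin{equation}\label{bdd}
\|\cL^au\|_{L_{p,w}}\le N\|u\|_{H^\alpha_{p,w}},\qquad 1<p<\infty,\quad w\in A_p(\bR^d).
\end{equation}
Its second-order analogue holds for all bounded coefficients, but \eqref{bdd} does not.

For $a=a(y)$ and $w=1$, the inequality is due to Dong and Kim \cite{DK}. Mikulevi\v{c}ius and Pragarauskas \cite{MP} allowed H\"older dependence on $x$ when $p$ is large. Dong, Jung, and Kim \cite[Theorem 2.3]{DJK} proved \eqref{bdd} for H\"older coefficients and all $p$ and $w$, and asked what happens for uniformly continuous and for discontinuous coefficients. The first case has recently been settled in terms of the modulus of continuity $\varpi$ in $x$. A construction of C.~Liu, adapted in \cite{Ryu,DJK26}, shows that uniform continuity is not enough. Ryu \cite{Ryu} proved \eqref{bdd} under the Dini condition. Dong, Jung, and Kim \cite{DJK26} proved it under the square-Dini condition
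\begin{equation}\label{sqD}
[\varpi]^2:=\int_0^1\varpi(r)^2\,\frac{dr}{r}<\infty,
\end{equation}
and showed that no weaker condition on a concave $\varpi$ suffices. For pseudo-differential operators, \eqref{sqD} goes back to Coifman and Meyer \cite{CM}.

Here we treat coefficients that need not be continuous at any point. Since \eqref{bdd} survives multiplication of $a$ by a bounded measurable function of $x$, continuity cannot be the real issue. We measure instead how many kernels are needed to approximate $a(x,\cdot)$ on a small cube. Suppose that $\bR^d$ can be divided successively into $2^{2^n}$ measurable pieces so that, on each piece and inside each dyadic cube of side $2^{-2^m}$, the kernel $a(x,\cdot)$ varies by at most $\omega_{n,m}$. A modulus of continuity corresponds to using only one piece. We show that, for a nonincreasing array $\omega$, the inequality \eqref{bdd} holds for all such $a$ if and only if
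\begin{equation}\label{E}
\cE(\omega):=\sup_{\|c\|_{\ell_2}\le1}\ \sum_{n\ge0}2^{n/2}\Big(\sum_{m\ge n}c_m^2\,\omega_{n,m}^2\Big)^{1/2}
\end{equation}
is finite (Theorem \ref{thmB}). Our main estimate, Theorem \ref{thmA}, also lets the array depend on the point and asks only for a bound in the mean. It contains the boundedness theorems of \cite{DJK,Ryu,DJK26}, and its constant stays bounded as $\alpha\nearrow2$.

The main estimate leads to a second exact criterion, Theorem \ref{thmC}. It covers coefficients $F(x,Z(x),y)$ in which $Z$ is an arbitrary measurable map into a metric space, as in quasilinear and Bellman equations. The condition on the metric space is the one that characterizes bounded Gaussian processes. Finally, Theorem \ref{thmD} gives the unique solvability of \eqref{eqn} when $\cE(\omega)<\infty$ and $a$ has small mean oscillation on small balls. Thus the VMO theory of second-order equations (see \cite{CFL}), which fails for general non-local operators, holds within these classes.

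The closest earlier result on the side of harmonic analysis is that of Grafakos, Honz\'{\i}k, and Seeger \cite{GHS}. They used the Chang--Wilson--Wolff inequality \cite{CWW} to bound the maximal function of $n$ Mikhlin multipliers by $\sqrt{\log(n+1)}$. The matching lower bound is in \cite{CGHS}. We take from these papers the use of dyadic martingales and of lacunary examples. In our proof, one square function controls the martingale differences of $\cL^ku$ for all kernels $k=k(y)$ at once. We then run a version of Talagrand's generic chaining \cite{T01} in which the chain depends on the spatial scale, and each link is normalized by its own quadratic variation.

Section \ref{sec2} contains the definitions and the statements, and Section \ref{sec3} collects some lemmas. The square function is estimated in Section \ref{sec4}, and the theorems are proved in Section \ref{sec5}.

\section{Notation and main results}\label{sec2}

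All functions are real-valued. We write $\cS$ for the Schwartz class, $\cM$ for the Hardy--Littlewood maximal operator, $\partial^\alpha=-(-\Delta)^{\alpha/2}$, and $(g)_E=\fint_Eg\,dx$. For a Muckenhoupt weight $w\in A_p=A_p(\bR^d)$, let $L_{p,w}=L_p(\bR^d,w\,dx)$ and $\|u\|_{H^\alpha_{p,w}}=\|(1-\Delta)^{\alpha/2}u\|_{L_{p,w}}$. By \cite[Lemma 3.4]{DJK} and the dilation invariance of $[w]_{A_p}$,
\begin{equation}\label{equiv}
\|(\mu^2-\Delta)^{\alpha/2}u\|_{L_{p,w}}\approx\|\partial^\alpha u\|_{L_{p,w}}+\mu^\alpha\|u\|_{L_{p,w}}
\end{equation}
uniformly in $\mu>0$. Constants $N$ may change between occurrences. They depend on $[w]_{A_p}$ only through an upper bound for it.

Let $\cK=L_\infty(\bR^d)$ if $\alpha\ne1$. If $\alpha=1$, let $\cK$ consist of those $k\in L_\infty(\bR^d)$ with
\begin{equation}\label{canc}
\int_{r<|y|<R}y\,k(y)\frac{dy}{|y|^{d+1}}=0,\qquad 0<r<R .
\end{equation}
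The $L_\infty$ norm on $\cK$ is denoted by $\|\cdot\|$. A \emph{coefficient} is a bounded measurable function $a(x,y)$ such that $a_x:=a(x,\cdot)\in\cK$ for all $x$. Its averages $(a)_E(y)=\fint_Ea(x,y)\,dx$ also belong to $\cK$.

For $l\ge0$, let $\cD_l$ be the family of cubes $2^{-l}(z+[0,1)^d)$, $z\in\bZ^d$. A sequence $(\cA_n)_{n\ge0}$ of partitions of a set is \emph{admissible} if $\cA_0$ has one member, $\cA_{n+1}$ refines $\cA_n$, and $\#\cA_n\le2^{2^n}$. The member of $\cA_n$ containing $x$ is $A_n(x)$. Partitions of subsets of $\bR^d$ are required to be measurable. For a metric space $(\Theta,\rho)$, Talagrand's functional is
\[
\gamma_2(\Theta,\rho)=\inf_{(\cA_n)\text{ admissible}}\ \sup_{\theta\in\Theta}\sum_{n\ge0}2^{n/2}\diam A_n(\theta).
\]

An \emph{array} is a family $\omega=(\omega_{n,m})_{0\le n\le m}$ of nonnegative numbers. The functional $\cE$ in \eqref{E} is monotone and subadditive, and
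\begin{equation}\label{split}
\omega_{n,m}\le\sigma_n+\tau_m\quad\Longrightarrow\quad
\cE(\omega)\le\sum_n2^{n/2}\sigma_n+4\Big(\sum_m2^m\tau_m^2\Big)^{1/2}
\end{equation}
for $\sigma_n,\tau_m\ge0$. To get the second term, bound the inner $\ell_2$ norm in \eqref{E} by the $\ell_1$ norm and use $\sum_{n\le m}2^{n/2}\le4\cdot2^{m/2}$.

\begin{definition}\label{defG}
Let $a$ be a coefficient, $Q\in\cD_s$, and $(\cA_n)$ an admissible sequence on $Q$. For $x\in Q$, let $Q_m(x)$ be the cube of $\cD_{s+2^m}$ containing $x$. For almost every $x\in Q$, define an array $e(x)$ by
\[
e_{n,m}(x)=\big\|a_x-(a)_{A_n(x)\cap Q_m(x)}\big\| .
\]
For $1\le q<\infty$, put
\[
\Gamma_q(a)=\sup_{s\ge0,\ Q\in\cD_s}\ \inf_{(\cA_n)}\Big(\fint_Q\cE(e(x))^q\,dx\Big)^{1/q}.
\]
\end{definition}

Here is the main estimate.

\begin{theorem}\label{thmA}
Let $\alpha\in(0,2)$, $p\in(1,\infty)$, and $w\in A_p$. There is a finite $q_0=q_0(d,p,[w]_{A_p})$ with the following property. If $q>q_0$ and $a$ is a coefficient with $|a|\le K$ and $\Gamma_q(a)<\infty$, then
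\begin{equation}\label{main}
\|\cL^au\|_{L_{p,w}}\le N\big(K+\Gamma_q(a)\big)\|u\|_{H^\alpha_{p,w}},\qquad u\in\cS,
\end{equation}
where $N=N(d,p,q,\alpha,[w]_{A_p})$. Hence $\cL^a$ extends to a bounded operator from $H^\alpha_{p,w}$ to $L_{p,w}$. For $w=1$ one can take $q_0=p$. The constant $N$ is uniform for $0<\alpha_0\le\alpha\le\alpha_1<1$ and for $1<\alpha_0\le\alpha<2$.
\end{theorem}

The next two theorems show in what sense this is optimal. We call a coefficient $a$ \emph{bad} if it is even in $y$, satisfies $1/2\le a\le3/2$, and, for every $p\in(1,\infty)$ and every $w\in A_p$, there is no $N$ for which \eqref{bdd} holds on $C_0^\infty$.

\begin{definition}
A coefficient $a$ has \emph{piecewise modulus} $\omega$ if there is an admissible sequence $(\cA_n)$ on $\bR^d$ such that $\|a_x-a_{x'}\|\le\omega_{n,m}$ whenever $n\le m$ and the points $x,x'$ lie in the same member of $\cA_n$ and in the same cube of $\cD_{2^m}$.
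\end{definition}

\begin{theorem}\label{thmB}
Let $\alpha\in(0,2)$ and let $\omega$ be an array.
\begin{enumerate}
\item[(i)] If $a$ has piecewise modulus $\omega$, then $\Gamma_q(a)\le\cE(\omega)$ for all $q$. Thus \eqref{bdd} holds for all $p$ and $w$ when $\cE(\omega)<\infty$.
\item[(ii)] If $\omega$ is nonincreasing in each index and $\cE(\omega)=\infty$, then some bad coefficient has piecewise modulus $\omega$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thmC}
Let $\alpha\in(0,2)$, let $(\Theta,\rho)$ be a nonempty bounded metric space, and let $\varpi:[0,\infty)\to[0,\infty)$ be nondecreasing. Consider the coefficients $a$ such that
\begin{equation}\label{class}
\|a_x-a_{x'}\|\le\varpi(|x-x'|)+\rho(Z(x),Z(x')),\qquad x,x'\in\bR^d,
\end{equation}
for some measurable map $Z:\bR^d\to\Theta$.
\begin{enumerate}
\item[(i)] If $a$ satisfies \eqref{class} and $|a|\le K$, then for all $q$,
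\[
\Gamma_q(a)\le\gamma_2(\Theta,\rho)+N(d)\big(K+[\varpi]\big).
\]
Thus \eqref{bdd} holds for all $p$ and $w$, with $N$ independent of $Z$, when $\gamma_2(\Theta,\rho)$ and $[\varpi]$ are finite.
\item[(ii)] If $\gamma_2(\Theta,\rho)=\infty$, or if $\varpi$ is concave and $[\varpi]=\infty$, then some bad coefficient satisfies \eqref{class}.
\end{enumerate}
\end{theorem}

When $\Theta$ is a single point, this is the square-Dini criterion for boundedness in \cite[Theorems 2.4 and 2.10]{DJK26}. If moreover $\varpi(r)=Cr^\beta$, we recover \cite[Theorem 2.3]{DJK}.

\begin{remark}\label{remF}
Let $a(x,y)=F(Z(x),y)$, where $Z:\bR^d\to[0,1]^\ell$ is measurable and $|F(z,y)-F(z',y)|\le\vartheta(|z-z'|_\infty)$ for a concave modulus of continuity $\vartheta\not\equiv0$. Then \eqref{bdd} holds for all such coefficients if and only if Fernique's condition
\begin{equation}\label{fern}
\int_0^{1/2}\frac{\vartheta(r)}{\sqrt{\log(1/r)}}\,\frac{dr}r<\infty
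\end{equation}
is satisfied. Indeed, take $\rho(z,z')=\vartheta(|z-z'|_\infty)$ and $r_n=2^{-(2^n+1)/\ell}$. Then \eqref{fern} is equivalent to $\Sigma:=\sum_n2^{n/2}\vartheta(r_n)<\infty$, and dyadic partitions give $\gamma_2\le N\Sigma$. Conversely, the members of $\cA_n$ with $|\cdot|_\infty$-diameter at most $r_n$ lie in a set of measure at most $1/2$. Averaging over $z$ gives $\gamma_2\ge\Sigma/2$.

For the modulus $(\log\frac1r)^{-1/2}(\log\log\frac1r)^{-\beta}$, condition \eqref{sqD} means $\beta>1/2$, while \eqref{fern} means $\beta>1$. This is the whole price of replacing $x$ by an arbitrary measurable function of $x$.
\end{remark}

\begin{remark}
Finiteness of $\cE(\omega)$ does not reduce to a splitting as in \eqref{split}. Take
\[
s_n=\frac{2^{-n/2}}{(n+2)\log(n+2)},\qquad\omega_{n,m}=s_{\max\{n,\lfloor m/2\rfloor\}} .
\]
Since $\sum_n(n+2)^{-1}\sum_{m=n}^{2n+1}c_m^2\le N$, the Cauchy--Schwarz inequality shows that the entries with $m\le2n+1$ contribute a bounded amount to \eqref{E}. The others contribute at most $N\sum_m|c_m|/(m+1)$. Hence $\cE(\omega)<\infty$. However, if $\omega_{n,m}\le\sigma_n+\tau_m$ and $\sum2^m\tau_m^2<\infty$, then $\sigma_n\ge s_n-N2^{-n}$, so that $\sum2^{n/2}\sigma_n=\infty$.
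\end{remark}

\begin{remark}
The average in Definition \ref{defG} allows coefficients whose range on a cube is not totally bounded. Suppose $a_x$ is constant on each member of a countable measurable partition $\{E_i\}$ of $\bR^d$, and
\[
\sum_i|E_i\cap Q|\Big(\log\frac{2|Q|}{|E_i\cap Q|}\Big)^{q/2}\le C|Q|,\qquad Q\in\bigcup_s\cD_s .
\]
Then $\Gamma_q(a)<\infty$. To see this, order the sets $E_i\cap Q$ by decreasing measure, so that $i\le|Q|/|E_i\cap Q|$. For $n\ge1$, let $\cA_n$ isolate the first $2^{2^n}-1$ of them. By \eqref{split}, $\cE(e(x))\le NK\sqrt{\log(2i)}$ on $E_i\cap Q$.
\end{remark}

\begin{remark}
The necessity statements concern classes of coefficients. For one given $a$, finiteness of $\Gamma_q(a)$ is not necessary, because $\Gamma_q$ ignores any special structure in $y$. For instance, every coefficient vanishing for $|y|<1$ gives a bounded operator.
\end{remark}

Our last result is about solvability.

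\begin{theorem}\label{thmD}
Let $\alpha\in(0,2)$, $p\in(1,\infty)$, $w\in A_p$, $0<\delta\le K$, and $\cE(\omega)<\infty$. There are $\kappa>0$ and $N$, depending only on $d,\alpha,p,[w]_{A_p},\delta,K,\omega$, such that the following holds. Suppose that $a$ has piecewise modulus $\omega$, that $\delta\le a\le K$, and that for some $R_0>0$,
\begin{equation}\label{bmo}
\fint_B\fint_B\|a_x-a_{x'}\|\,dx\,dx'\le\kappa\quad\text{for all balls $B$ of radius at most $R_0$.}
\end{equation}
Then there is $\lambda_0$, depending only on the same parameters and $R_0$, such that for $\lambda\ge\lambda_0$ and $f\in L_{p,w}$, equation \eqref{eqn} has a unique solution $u\in H^\alpha_{p,w}$, and
\begin{equation}\label{apriori}
\|\partial^\alpha u\|_{L_{p,w}}+\lambda\|u\|_{L_{p,w}}\le N\|f\|_{L_{p,w}} .
\end{equation}
\end{theorem}

For example, the theorem applies to the coefficients in Remark \ref{remF} if $F\ge\delta$, \eqref{fern} holds, and $Z\in\mathrm{VMO}$. In this case one can take $\omega_{n,m}=N\vartheta(r_n)$.

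\section{Auxiliary results}\label{sec3}

The first lemma is the only source of the dependence on $\alpha$ in Theorem \ref{thmA}.

\begin{lemma}\label{lemK}
Let $\psi$ range over a bounded subset of $\cS$, and set $\psi^{[t]}(x)=t^{d-\alpha}\psi(tx)$. Then, for $k\in\cK$ and $t>0$,
\[
|\cL^k\psi^{[t]}(x)|\le N\|k\|\,t^d(1+t|x|)^{-d-\alpha}.
\]
The constant is uniform in $\alpha$ in the ranges stated in Theorem \ref{thmA}.
\end{lemma}

\begin{proof}
A change of variables, together with \eqref{canc} if $\alpha=1$, gives $\cL^k\psi^{[t]}(x)=t^d(\cL^{k(\cdot/t)}\psi)(tx)$. So we may take $t=1$. For $|y|<1$, the difference in \eqref{op} is at most $N|y|^i(1+|x|)^{-d-2}$, with $i=1$ if $\alpha<1$ and $i=2$ otherwise. Its contribution is at most $N\frac{2-\alpha}{i-\alpha}\|k\|(1+|x|)^{-d-2}$.

For $|y|\ge1$, the terms containing $\psi(x)$ and $\nabla\psi(x)$ contribute at most
\[
N\big(\alpha^{-1}+1_{\alpha>1}(\alpha-1)^{-1}\big)\|k\|(1+|x|)^{-d-2}.
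\]
For the term containing $\psi(x+y)$, use $|y|^{-d-\alpha}\le N(1+|x|)^{-d-\alpha}(1+|x+y|)^{d+2}$.
\end{proof}

Let $\cE_\nu(\omega)$ be defined as in \eqref{E}, with the outer sum restricted to $n\ge\nu$.

\begin{lemma}\label{lemE}
If $\cE(\omega)<\infty$, then $\cE_\nu(\omega)\to0$ as $\nu\to\infty$. If $\cE(\omega)=\infty$, then the series in \eqref{E} diverges for some $c$ with $c_m\ge0$ and $\|c\|_{\ell_2}\le1$.
\end{lemma}

\begin{proof}
Suppose that $\cE_\nu(\omega)>\eta>0$ for all $\nu$. Then there are disjoint finite sets of indices $n$ and unit vectors $c^{(i)}$ such that the sum over the $i$th set, evaluated at $c^{(i)}$, exceeds $\eta$. Taking $c_m^2=M^{-1}\sum_{i=1}^M(c^{(i)}_m)^2$ gives $\cE(\omega)\ge\eta\sqrt M$ for every $M$. This proves the first assertion.

For the second, choose unit vectors $c^{(i)}$ at which the series is at least $2^i$, and take $c_m^2=\sum_{i\ge1}2^{-i}(c^{(i)}_m)^2$.
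\end{proof}

\begin{lemma}\label{lemT}
\mbox{}
\begin{enumerate}
\item[(i)] The infimum defining $\gamma_2$ may be taken over Borel partitions.
\item[(ii)] $\gamma_2(\Theta,\rho)=\sup\{\gamma_2(F,\rho):F\subset\Theta\text{ finite}\}$.
\item[(iii)] There is a universal $D$ such that every finite metric space $(F,\rho)$ has a subset $S$ with $\gamma_2(S,\rho)\ge\gamma_2(F,\rho)/D$ which carries an ultrametric $\rho'$ satisfying $\rho\le\rho'\le D\rho$.
\item[(iv)] If $(X_\theta)$ is a centered Gaussian process on a finite metric space $(S,\rho)$ and $\bE|X_\theta-X_{\theta'}|^2\ge\rho(\theta,\theta')^2/2$, then $\bE\max_\theta X_\theta\ge\gamma_2(S,\rho)/N$ with a universal $N$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Inductively, replace each $A\in\cA_n$ by the part of $\bar A$ which lies in the replacement of its parent and outside the closures of its earlier siblings. The new partitions are Borel and admissible, and diameters along each chain do not increase.

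(ii) Let $C$ exceed the supremum. Encode a sequence of partitions by labelings $\Theta\to\{1,\dots,2^{2^n}\}$, $n\ge0$. These form a compact product space. For finite $F$, consider the labelings which induce on $F$ an admissible sequence with all sums at most $C$. They form a nonempty closed set, which decreases as $F$ increases. A common point of these sets shows that $\gamma_2(\Theta,\rho)\le C$. The reverse inequality follows by restriction.

Assertions (iii) and (iv) are theorems of Talagrand \cite{T87}. For this formulation of (iii), see \cite[Section 1.3.2]{MN}. These references define $\gamma_2$ through majorizing measures, which is equivalent up to universal constants by \cite{T01}.
\end{proof}

The next lemma reduces the construction of bad coefficients to a question about lacunary series.

\begin{lemma}\label{lemL}
There are an integer $L\ge3$, a constant $N_0$, and a linear map $\cR:\ell_\infty\to\cK$ of norm at most $N_0$, all depending only on $d$ and $\alpha$, with the following property. Set $\xi_j=2^{Lj}$ and $\phi_j(t)=\sin(2\pi\xi_jt)$ for $j\ge1$. Let $b=(b_j)_{j\ge1}$ be uniformly bounded Borel functions on $\bR$ such that
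\begin{equation}\label{div}
\sup_c\int_0^1\Big|\sum_jc_jb_j(t)\phi_j(t)\Big|\,dt=\infty,
\end{equation}
where $c$ runs over finitely supported sequences with $\|c\|_{\ell_2}\le1$. Then the coefficient given by $a_x=1+\varepsilon\cR(b(x_1))$ is bad for all small $\varepsilon>0$.
\end{lemma}

\begin{proof}
Let $k_i(y)=1_{1\le\xi_i|y|<2}$, and regard $\phi_j$ as a function of $x_1$. Then $\cL^{k_i}\phi_j=-\xi_j^\alpha\,\mathfrak m(\xi_j/\xi_i)\phi_j$, where
\[
\mathfrak m(t)=(2-\alpha)t^{-\alpha}\int_{1\le|y|<2}\frac{1-\cos(2\pi ty_1)}{|y|^{d+\alpha}}\,dy .
\]
We have $0<\mathfrak m(t)\le N\min\{t^{-\alpha},t^{2-\alpha}\}$. For large $L$, the off-diagonal row sums of the matrix $\mathsf M=(\mathfrak m(\xi_j/\xi_i))_{j,i}$ are therefore at most $\mathfrak m(1)/2$. Thus $\mathsf M$ is invertible on $\ell_\infty$ by a Neumann series. For $\beta\in\ell_\infty$, put $\cR\beta=-\sum_i(\mathsf M^{-1}\beta)_ik_i$. The $k_i$ have disjoint supports, so $\cR$ is bounded. The kernel $\cR\beta$ is even, is supported in $B_1$, and satisfies $\cL^{\cR\beta}\phi_j=\beta_j\xi_j^\alpha\phi_j$.

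Fix $\zeta\in C_0^\infty$ equal to $1$ on $[-1,2]^d$. Given $c$, set $v=\sum_jc_j\xi_j^{-\alpha}\phi_j$ and $u=\zeta v$. On $[0,1)^d$,
\begin{equation}\label{ident}
\cL^au-\cL^1u=\varepsilon\sum_jc_jb_j(x_1)\phi_j(x_1).
\end{equation}
Since $L_{p,w}$ embeds in $L_1([0,1)^d)$ and $\cL^1$ is a multiple of $\partial^\alpha$, it suffices by \eqref{equiv}, \eqref{div}, and \eqref{ident} to bound $u$ and $\cL^1u$ in $L_{p,w}$ independently of $c$.

Uniformly in $c$, we have $|v|\le N$ and $|v(x+y)-v(x)|\le N|y|^{\alpha/2}$. Moreover,
\[
\cL^1u=\zeta\cL^1v+v\cL^1\zeta+(2-\alpha)\int_{\bR^d}\frac{(\zeta(\cdot+y)-\zeta)(v(\cdot+y)-v)}{|y|^{d+\alpha}}\,dy .
\]
Because $1+\alpha/2>\alpha$, the last two terms are bounded by $N(1+|x|)^{-d-\alpha}\le N\cM1_{B_1}$, which is in $L_{p,w}$. The first term is a fixed multiple of $\zeta\sum_jc_j\phi_j$. By Zygmund's inequality for lacunary series \cite[Chapter V]{Z}, it is bounded in every $L_r$, $r<\infty$. It is then bounded in $L_{p,w}$, since $w$ is locally integrable to a power greater than $1$.
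\end{proof}

\section{A square function for operators with \texorpdfstring{$a=a(y)$}{a=a(y)} in weighted spaces}\label{sec4}

Fix $u\in\cS$. Let $\mathsf E_l$ denote averaging over the cubes of $\cD_l$. For $k\in\cK$ and $l\ge0$, set
\[
d_l(x;k)=(\mathsf E_{l+1}-\mathsf E_l)\cL^ku(x).
\]
This is linear in $k$. For $x\in Q\in\cD_l$, define
\[
G_l(x)=\sup_{\|k\|\le1}\ \sup_{x'\in Q}|d_l(x';k)| .
\]
Also put
\[
G_*=\sup_{\|k\|\le1}|\mathsf E_0\cL^ku|,\qquad S=\Big(\sum_{l\ge0}G_l^2\Big)^{1/2}.
\]
The function $G_l$ is constant on the cubes of $\cD_l$. By Lemma \ref{lemK}, $|\nabla\cL^ku|\le C(u)\|k\|$, so $G_l\le C(u)2^{-l}$. For the same reason,
\begin{equation}\label{expand}
\cL^ku(x)=\mathsf E_0\cL^ku(x)+\sum_{l\ge0}d_l(x;k)\quad\text{for all $x\in\bR^d$ and all $k\in\cK$}.
\end{equation}
In particular, we may take $k=a_x$. The decay of $G_l$ also justifies the rearrangements of series in Section \ref{sec5}.

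\begin{proposition}\label{propS}
For $p\in(1,\infty)$ and $w\in A_p$,
\[
\|G_*\|_{L_{p,w}}+\|S\|_{L_{p,w}}\le N\|u\|_{H^\alpha_{p,w}},
\]
where $N=N(d,p,\alpha,[w]_{A_p})$ is uniform in $\alpha$ as in Theorem \ref{thmA}.
\end{proposition}

\begin{proof}
Let $f=(1-\Delta)^{\alpha/2}u$, and let $f=\sum_{j\ge0}f_j$ be a smooth Littlewood--Paley decomposition. Here $\hat f_0$ is supported in $\{|\xi|\le2\}$, and $\hat f_j$ in $\{2^{j-1}\le|\xi|\le2^{j+1}\}$ for $j\ge1$. In the notation of Lemma \ref{lemK},
\[
u=\sum_{j\ge0}\psi_j^{[2^j]}*f_j\quad\text{in }\cS,\qquad\hat\psi_j(\xi)=(4^{-j}+|\xi|^2)^{-\alpha/2}\eta_j(\xi).
\]
Here $\eta_0\in C_0^\infty$ is radial and equals $1$ on $B_2$. For $j\ge1$, $\eta_j$ is one fixed radial function in $C_0^\infty(\bR^d\setminus\{0\})$ equal to $1$ for $1/2\le|\xi|\le2$. The functions $\psi_j$, $j\ge0$, and $\nabla\Delta^{-1}\psi_j$, $j\ge1$, are bounded in $\cS$ uniformly in $j$ and $\alpha$.

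Let $\|k\|\le1$, and define
\[
g_j=(\cL^k\psi_j^{[2^j]})*f_j,\qquad h_j=\big(\cL^k(\nabla\Delta^{-1}\psi_j)^{[2^j]}\big)*f_j\quad(j\ge1),\qquad h_0=0 .
\]
Then $\cL^ku=\sum_jg_j$ uniformly, and $g_j=2^{-j}\operatorname{div}h_j$ for $j\ge1$. Lemma \ref{lemK} gives
\begin{equation}\label{point}
|g_j(z)|+2^{-j}|\nabla g_j(z)|+|h_j(z)|\le N\cM f_j(z')\quad\text{if }|z-z'|\le\sqrt d\,2^{-j}.
\end{equation}
A pointwise bound of this kind for a single frequency block is also the starting point of \cite{DJK26}.

Choose $1<r<\min\{p,2\}$, depending only on $d,p,[w]_{A_p}$, such that $w\in A_{p/r}$. Put $F_j=(\cM[(\cM f_j)^r])^{1/r}$ and $\epsilon=1-1/r$. Let $x\in Q\in\cD_l$. If $j\le l$, then by \eqref{point} the oscillation of $g_j$ on $Q$ is at most
\[
N2^{j-l}\inf_Q\cM f_j\le N2^{j-l}F_j(x).
\]

If $j>l$, let $P$ be $Q$ or one of its dyadic children. Let $P'$ be the set of points of $P$ within distance $2^{-j}$ of $\partial P$, so that $|P'|\le N2^{l-j}|P|$. By the divergence theorem, \eqref{point}, and H\"older's inequality,
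\[
|(g_j)_P|\le\frac{2^{-j}}{|P|}\int_{\partial P}|h_j|\le\frac N{|P|}\int_{P'}\cM f_j\,dz\le N2^{-\epsilon(j-l)}F_j(x).
\]
Also $|\mathsf E_0g_0|\le NF_0$. None of these bounds depends on $k$. Therefore
\[
G_l\le N\sum_j2^{-\epsilon|j-l|}F_j,\qquad G_*\le N\sum_j2^{-\epsilon j}F_j,
\]
and hence $G_*+S\le N(\sum_jF_j^2)^{1/2}$.

Apply the weighted Fefferman--Stein maximal inequality \cite{AJ}, first in $L_{p/r,w}(\ell_{2/r})$ and then in $L_{p,w}(\ell_2)$. Together with the weighted Littlewood--Paley inequality \cite{Ku}, this gives
\[
\Big\|\Big(\sum_jF_j^2\Big)^{1/2}\Big\|_{L_{p,w}}\le N\Big\|\Big(\sum_jf_j^2\Big)^{1/2}\Big\|_{L_{p,w}}\le N\|f\|_{L_{p,w}}.\qedhere
\]
\end{proof}

\section{Proof of main theorems}\label{sec5}

We keep the notation of Section \ref{sec4}. The following lemma contains the chaining argument.

\begin{lemma}\label{key}
Let $a$ be a coefficient with $|a|\le K$, $K>0$, and let $Q\in\cD_s$. Let $(\cA_n)$ be admissible on $Q$, with $e(x)$ as in Definition \ref{defG}. For $l\ge s$, let $\iota_l:Q\to\{0,1\}$ be constant on the cubes of $\cD_l$. Suppose that $\sum_{l\ge s}\iota_lG_l^2\le H^2$ on $Q$ for some $H>0$. Then
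\begin{equation}\label{keyest}
\Big|\sum_{l\ge s}\iota_l(x)d_l(x;a_x)\Big|\le H\big(K+\cE(e(x))\big)\Xi(x)\quad\text{a.e. in }Q,
\end{equation}
where $\Xi\ge0$ satisfies $\fint_Q\Xi^r\,dx\le N(r)$ for every $r\in[1,\infty)$.
\end{lemma}

\begin{proof}
The term $l=s$ is at most $KH$. Divide the other indices into the blocks $I_m=\{l:2^m\le l-s<2^{m+1}\}$, $m\ge0$, and put
\[
c_m(x)=\frac1H\Big(\sum_{l\in I_m}\iota_l(x)G_l(x)^2\Big)^{1/2}.
\]
Then $\sum_mc_m(x)^2\le1$.

\emph{Step 1: the chain.} Let $A\in\cA_n$, with parent $A'\in\cA_{n-1}$ if $n\ge1$. For a dyadic cube $P\subset Q$, define $h_{n,A,P}\in\cK$ by
\[
h_{0,Q,P}=(a)_P,\qquad h_{n,A,P}=(a)_{A\cap P}-(a)_{A'\cap P}\quad(n\ge1),
\]
with $h_{n,A,P}=0$ when $|A\cap P|=0$. For every $x\in Q$, whether or not $x\in A$, set
\begin{align*}
X_{n,A}(x)&=\sum_{m\ge n}\sum_{l\in I_m}\iota_l(x)\,d_l\big(x;h_{n,A,Q_m(x)}\big),\\
V_{n,A}(x)&=\Big(\sum_{m\ge n}c_m(x)^2\|h_{n,A,Q_m(x)}\|^2\Big)^{1/2}\le2K .
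\end{align*}
For almost every $x$ and all $m$,
\[
\Big\|a_x-\sum_{n=0}^mh_{n,A_n(x),Q_m(x)}\Big\|=e_{m,m}(x).
\]
Since $\#I_m=2^m$, we have $\sum_{l\in I_m}\iota_lG_l\le2^{m/2}Hc_m$. Moreover, $\sum_m2^{m/2}c_me_{m,m}\le\cE(e)$. Consequently,
\begin{equation}\label{chain}
\Big|\sum_{l>s}\iota_l(x)d_l(x;a_x)\Big|\le H\cE(e(x))+\sum_{n\ge0}|X_{n,A_n(x)}(x)| .
\end{equation}
For $n\ge1$, we have $\|h_{n,A_n(x),Q_m(x)}\|\le e_{n,m}(x)+e_{n-1,m}(x)$. The definition of $\cE$ then yields
\begin{equation}\label{var}
\sum_{n\ge0}2^{n/2}V_{n,A_n(x)}(x)\le K+(1+\sqrt2)\,\cE(e(x)).
\end{equation}

\emph{Step 2: a simultaneous bound for the links.} Give $Q$ the normalized Lebesgue measure $\mathbb P$, and fix $n$ and $A$. If $l\in I_m$, then $l\ge s+2^m$, so the kernel $h_{n,A,Q_m(x)}$ is constant on the cubes of $\cD_l$. Thus the terms of $X_{n,A}$ are dyadic martingale differences. The $l$th term is bounded by $\beta_l=\iota_lG_l\|h_{n,A,Q_m}\|$. This function is constant on the cubes of $\cD_l$, and $\sum_l\beta_l^2=H^2V_{n,A}^2$.

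A mean-zero variable $Y$ with $|Y|\le\beta$ satisfies $\bE e^{\theta Y}\le e^{\theta^2\beta^2/2}$. By successive conditioning and Fatou's lemma,
\[
\bE\exp\big(\theta X_{n,A}-\theta^2H^2V_{n,A}^2/2\big)\le1,\qquad\theta\in\bR .
\]
Taking $\theta=\pm t/(Hv)$, we obtain the Azuma--Hoeffding bound
\begin{equation}\label{azuma}
\mathbb P\big(|X_{n,A}|>tHv,\ V_{n,A}\le v\big)\le2e^{-t^2/2},\qquad t,v>0 .
\end{equation}

Define
\[
\Xi_0=\sup_{n\ge0}\ \max_{A\in\cA_n}\frac{|X_{n,A}|}{2^{n/2}H\,(2V_{n,A}+2^{1-n}K)} .
\]
At each point, one of the $n+1$ numbers $v=2^{1-i}K$, $0\le i\le n$, satisfies $V_{n,A}\le v\le2V_{n,A}+2^{1-n}K$. Hence \eqref{azuma} gives, for $t\ge4$,
\[
\mathbb P(\Xi_0>t)\le\sum_{n\ge0}2^{2^n}(n+1)\,2e^{-2^nt^2/2}\le Ne^{-t^2/4}.
\]
So $\bE\,\Xi_0^r\le N(r)$. By \eqref{var}, the last sum in \eqref{chain} is at most $NH(K+\cE(e))\Xi_0$. This proves \eqref{keyest} with $\Xi=1+N\Xi_0$.
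\end{proof}

\subsection*{Proof of Theorem \ref{thmA}}
Assume $K>0$ and write $\Gamma=K+\Gamma_q(a)$. By the reverse H\"older inequality for $w$, there is $r_0=r_0(d,p,[w]_{A_p})\in[1,\infty)$ such that, for every cube $Q$ and every $g\ge0$,
\begin{equation}\label{RH}
\int_Qg\,w\,dx\le Nw(Q)\Big(\fint_Qg^{r_0}\,dx\Big)^{1/r_0}.
\end{equation}
For $w=1$ we take $r_0=1$. Put $q_0=pr_0$. Given $q>q_0$, fix $r>p$ with $rr_0<q$.

We use the standard stopping time decomposition of a martingale. Let $S_l=(\sum_{j=0}^lG_j^2)^{1/2}$ and $S_{-1}=0$. For $i\in\bZ$, set
\[
\iota^i_l=1_{\{2^i<S_l\le2^{i+1}\}},\qquad Y_i(x)=\frac1{2^i\Gamma}\Big|\sum_{l\ge0}\iota^i_l(x)d_l(x;a_x)\Big| .
\]
The function $\iota_l^i$ is constant on the cubes of $\cD_l$, and $\sum_l\iota^i_lG_l^2\le4^{i+1}$. The function $Y_i$ vanishes outside $\{S>2^i\}$. This set is the disjoint union of the cubes $Q\in\cD_s$, $s\ge0$, on which $S_{s-1}\le2^i<S_s$. On such a cube, $\iota^i_l=0$ for $l<s$.

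On each of these cubes, choose an admissible sequence with $\fint_Q\cE(e)^q\,dx\le\Gamma^q$, and apply Lemma \ref{key} with $H=2^{i+1}$. H\"older's inequality gives $\fint_QY_i^{rr_0}\,dx\le N$. Using \eqref{RH} and summing over the cubes, we get
\begin{equation}\label{Yi}
\int_{\bR^d}Y_i^r\,w\,dx\le Nw(\{S>2^i\}).
\end{equation}

By \eqref{expand},
\[
|\cL^au|\le KG_*+\Gamma U,\qquad U=\sum_{i:\,2^i<S}2^iY_i .
\]
Where $S>0$, H\"older's inequality and $p<r$ give
\[
\frac US=\sum_{i:\,2^i<S}\Big(\frac{2^i}S\Big)^{1-p/r}\Big(\frac{2^i}S\Big)^{p/r}Y_i\le N\Big(\sum_i\frac{2^{ip}}{S^p}Y_i^r\Big)^{1/r}.
\]
Since $t^p\le1+t^r$ for $t\ge0$, it follows that $U^p\le S^p+N\sum_i2^{ip}Y_i^r$. By \eqref{Yi},
\[
\|U\|_{L_{p,w}}^p\le\|S\|_{L_{p,w}}^p+N\sum_i2^{ip}w(\{S>2^i\})\le N\|S\|_{L_{p,w}}^p .
\]
Proposition \ref{propS} now gives \eqref{main}, with the stated dependence on $\alpha$.\qed

\subsection*{Proof of Theorem \ref{thmB}}
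For (i), restrict the given partitions to $Q$. Since $Q_m(x)$ lies in a cube of $\cD_{2^m}$, we have $e_{n,m}(x)\le\omega_{n,m}$.

For (ii), we may assume that $\omega_{n,m}\le1$. We shall construct functions $b_j$ to which Lemma \ref{lemL} applies.

\emph{Step 1: signs.} Let $r_j(t)=(-1)^{\lfloor2\xi_jt\rfloor}$, so that $\phi_j=r_j|\phi_j|$. The function $r_j$ is determined by the binary digit of $t$ in position $Lj+1$, while $|\phi_j|$ depends only on later digits. In particular, the $r_j$ are independent signs on $[0,1)$.

Let $h$ be a function of finitely many $r_i$ which is nondecreasing in $r_j$. Write $h=h_0+h_1r_j$, where $h_0$ and $h_1\ge0$ depend only on the other signs. We have $|\phi_j|\ge2^{-1/2}$ when the digits in positions $Lj+2$ and $Lj+3$ differ. This event has probability $1/2$, and it is independent of all the $r_i$ because $L\ge3$. Hence
\[
\int_0^1h\phi_j=\int_0^1h_1|\phi_j|\ge\frac13\int_0^1h_1=\frac13\int_0^1hr_j\ge0 .
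\]
Apply this to $h=\sgn\sum_{j\in g}v_jr_j$, where $g$ is finite, $v_j\ge0$, and $\sgn0=1$. Khintchine's inequality gives
\begin{equation}\label{khin}
\sum_{j\in g}v_j\int_0^1h\phi_j\ge\frac13\int_0^1\Big|\sum_{j\in g}v_jr_j\Big|\ge\frac16\Big(\sum_{j\in g}v_j^2\Big)^{1/2},
\end{equation}
and every term on the left is nonnegative.

\emph{Step 2: amplitudes.} Let $J_m=\{j\ge1:2^{m-1}\le Lj<2^m\}$, and fix $m_0\ge1$ such that $\#J_m\ge2^m/(4L)$ for $m\ge m_0$. For $j\in J_m$, the function $r_j(x_1)$ is constant on the cubes of $\cD_{2^m}$.

Take $c$ from Lemma \ref{lemE}. Put $\delta_{n,m}=\omega_{n,m}-\omega_{n+1,m}\ge0$, with $\omega_{m+1,m}=0$. Since $\omega_{n,m}=\sum_{n'=n}^m\delta_{n',m}$, Minkowski's inequality shows that the series in \eqref{E} for $\omega$ is at most four times the series for $\delta$. So the latter diverges.

Now redefine $\delta_{n,m}$ to be zero if $n<m_0$ or $\omega_{n,m}\le2^{-n}$. This changes the series by a finite amount. Thus
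\begin{equation}\label{delta}
\sum_{n'=n}^m\delta_{n',m}\le\omega_{n,m},\qquad\sum_n2^{n/2}\sigma_n=\infty,\quad\text{where }\sigma_n^2=\sum_{m\ge n}c_m^2\delta_{n,m}^2 .
\end{equation}
For $j\in J_m$, $m\ge m_0$, set $\tilde c_j=c_m(\#J_m)^{-1/2}$, and let $\tilde c_j=0$ for the other $j$. Then $\|\tilde c\|_{\ell_2}\le1$.

\emph{Step 3: groups.} Fix $n$ with $\sigma_n>0$. For $j\in J_m$, $m\ge n$, let $v_{n,j}=\tilde c_j\delta_{n,m}$. Then
\[
\sum_jv_{n,j}^2=\sigma_n^2,\qquad v_{n,j}^2\le4L\,2^{-n}\sigma_n^2 .
\]
For $0\le i<n$, let the $i$th \emph{class} be the union of those $J_m$, $m\ge n$, for which $2^{-i-1}<\omega_{n,m}\le2^{-i}$. These $n$ classes contain every $j$ with $v_{n,j}\ne0$.

Run through each class in increasing order, and close a group as soon as the sum of $v_{n,j}^2$ over it reaches $2^{-n}\sigma_n^2$. This produces a family $\cG_n$ of disjoint finite groups $g$, each inside one class, with
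\[
2^{-n}\sigma_n^2\le\sum_{j\in g}v_{n,j}^2\le(1+4L)2^{-n}\sigma_n^2 .
\]
The indices left over carry a total of at most $n2^{-n}\sigma_n^2\le\sigma_n^2/2$. Therefore
\[
\frac{2^{n-1}}{1+4L}\le\#\cG_n\le2^n .
\]
Put $\cG_n=\emptyset$ if $\sigma_n=0$. Define
\[
h_{n,g}=\sgn\sum_{j\in g}v_{n,j}r_j,\qquad b_j=\sum_{n\le m}\delta_{n,m}\sum_{g\in\cG_n}1_{j\in g}\,h_{n,g}\quad(j\in J_m).
\]
By \eqref{delta}, $|b_j|\le1$. By \eqref{khin} and \eqref{delta},
\[
\sum_j\tilde c_j\int_0^1b_j\phi_j=\sum_n\sum_{g\in\cG_n}\sum_{j\in g}v_{n,j}\int_0^1h_{n,g}\phi_j\ge\frac1N\sum_n2^{n/2}\sigma_n=\infty,
\]
where all terms are nonnegative. Truncating $\tilde c$, we obtain \eqref{div}.

\emph{Step 4: the piecewise modulus.} Let $\cA_\nu$ be the partition of $\bR^d$ generated by the signs $h_{n,g}(x_1)$ with $n<\nu$ and $g\in\cG_n$. There are at most $2^\nu-1$ such signs, so $(\cA_\nu)$ is admissible.

Let $\nu\le\mu$, and let $x,x'$ lie in the same member of $\cA_\nu$ and the same cube of $\cD_{2^\mu}$. Suppose that $j\in J_m$ and $b_j(x_1)\ne b_j(x_1')$. Let $n$ be the least index for which $j$ belongs to a group $g\in\cG_n$ with $h_{n,g}(x_1)\ne h_{n,g}(x_1')$. Then $n\ge\nu$. Since $h_{n,g}$ is not constant on the cube, $g$ meets some $J_{m'}$ with $m'>\mu$. As $g$ lies in one class, $m'\ge n$ and $\omega_{n,m}\le2\omega_{n,m'}$. By \eqref{delta} and monotonicity,
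\[
|b_j(x_1)-b_j(x_1')|\le2\omega_{n,m}\le4\omega_{n,m'}\le4\omega_{\nu,m'}\le4\omega_{\nu,\mu}.
\]
Hence the bad coefficient given by Lemma \ref{lemL} has piecewise modulus $\omega$ once $4N_0\varepsilon\le1$.\qed

\subsection*{Proof of Theorem \ref{thmC}}
(i) Take an admissible sequence of Borel partitions of $\Theta$ and pull it back to $Q$ by $Z$. By \eqref{class},
\[
e_{n,m}(x)\le\diam A_n(Z(x))+\tau_m,\qquad\tau_m=\min\big\{2K,\varpi(\sqrt d\,2^{-2^m})\big\}.
\]
The integral of $\varpi(r)^2/r$ between $\sqrt d\,2^{-2^m}$ and $\sqrt d\,2^{-2^{m-1}}$ is at least $2^{m-1}\tau_m^2\log2$. These intervals do not overlap, and all but $N(d)$ of them lie in $(0,1)$. Thus $\sum_m2^m\tau_m^2\le N(K^2+[\varpi]^2)$. The assertion follows from \eqref{split} and Lemma \ref{lemT} (i).

(ii) Suppose first that $\varpi$ is concave and $[\varpi]=\infty$. For $w=1$, this case is essentially \cite[Theorem 2.10]{DJK26}. Take $b_j=\varpi(\xi_j^{-1})\phi_j$. By concavity,
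\[
|b_j(t)-b_j(t')|\le2\pi\varpi(\xi_j^{-1})\min\{1,\xi_j|t-t'|\}\le2\pi\varpi(|t-t'|).
\]
The numbers $\int_0^1b_j\phi_j=\varpi(\xi_j^{-1})/2$ are not square summable, so \eqref{div} holds. Lemma \ref{lemL} gives a bad coefficient satisfying \eqref{class} with constant $Z$.

Now suppose that $\gamma_2(\Theta,\rho)=\infty$. We define functions $F_j$ on $\Theta$ and the map $Z$ in stages $i=1,2,\dots$. Stage $i$ uses finitely many new indices $j$, and defines $Z(x)$ for $x_1\in T_i:=[2^{-i},2^{1-i})$.

By Lemma \ref{lemT} (ii) and (iii), there is a finite $\Theta_i\subset\Theta$ with $\gamma_2(\Theta_i,\rho)\ge4^i$ and an ultrametric $\rho'$ on $\Theta_i$ with $\rho\le\rho'\le D\rho$. The closed $\rho'$-balls of radius $2^{-l}$ partition $\Theta_i$. Let $C_l(\theta)$ be the one containing $\theta$. With independent random signs $\varepsilon_{l,C}$, put
\[
\Phi(\theta)=\sum_{l=l_0}^{l_1}2^{-l}\varepsilon_{l,C_l(\theta)},
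\]
where $2^{-l_0}$ exceeds the $\rho'$-diameter of $\Theta_i$ and $2^{-l_1}$ is less than every nonzero distance. The balls $C_l(\theta)$ and $C_l(\theta')$ differ exactly when $2^{-l}<\rho'(\theta,\theta')$. Hence
\begin{equation}\label{Phi}
|\Phi(\theta)-\Phi(\theta')|\le4D\rho(\theta,\theta'),\qquad\bE|\Phi(\theta)-\Phi(\theta')|^2\ge\rho(\theta,\theta')^2/2 .
\end{equation}

Fix $\theta_0\in\Theta_i$. Let $\Phi_1,\dots,\Phi_P$ be the realizations of $\Phi-\Phi(\theta_0)$, one for each choice of signs. Extend each to a $4D$-Lipschitz function on $\Theta$ by McShane's formula. The extensions are bounded by $4D\diam\Theta$. The function
\[
\Psi(z)=\max_{\theta\in\Theta_i}P^{-1/2}\sum_{\ell=1}^Pz_\ell\Phi_\ell(\theta),\qquad z\in\bR^P,
\]
is continuous and nonnegative. By \eqref{Phi} and Lemma \ref{lemT} (iv), its mean under the standard Gaussian measure is at least $4^i/N$.

Choose $j_0\ge i$ larger than all indices used earlier, and set
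\[
W_\ell=\sqrt{2/M}\,\sum_{l=0}^{M-1}\phi_{j_0+lP+\ell},\qquad1\le\ell\le P .
\]
By periodicity, $W=(W_1,\dots,W_P)$ has the same distribution on $T_i$, with normalized measure, as on $[0,1)$. The Salem--Zygmund theorem \cite{SZ} says that the $L_2$-normalized partial sums of a lacunary trigonometric series with bounded, not square summable coefficients converge in law to a standard Gaussian. Applied to linear combinations of the $W_\ell$, it shows that $W$ converges in law to a standard Gaussian vector as $M\to\infty$. We can therefore fix $M$ such that $\fint_{T_i}\Psi(W)\,dt\ge4^i/(2N)$.

Put $F_j=\Phi_\ell$ for $j=j_0+lP+\ell$, $0\le l<M$, $1\le\ell\le P$. For $x_1\in T_i$, let $Z(x)$ be the first point of $\Theta_i$, in a fixed ordering, at which the maximum defining $\Psi(W(x_1))$ is attained. This completes stage $i$.

Set $F_j=0$ for the unused indices, and let $Z$ be constant for $x_1\notin(0,1)$. Define $b_j(x_1)=F_j(Z(x))$. Taking $c_j=(PM)^{-1/2}$ on the indices of stage $i$ and $c_j=0$ elsewhere, we find
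\[
\int_0^1\Big|\sum_jc_jb_j\phi_j\Big|\,dt\ge2^{-1/2}\int_{T_i}\Psi(W)\,dt\ge2^i/N .
\]
So \eqref{div} holds. The bad coefficient of Lemma \ref{lemL} satisfies \eqref{class} when $4DN_0\varepsilon\le1$.\qed

\subsection*{Proof of Theorem \ref{thmD}}
We use a partition of unity adapted to the values of $a$. All norms of functions of $x$ and of operators below are taken in $L_{p,w}$. For $\lambda\ge1$, put
\[
\mu=\lambda^{1/\alpha},\qquad\Lambda=(\mu^2-\Delta)^{\alpha/2},\qquad T^b=(\lambda-\cL^b)\Lambda^{-1}.
\]
By \eqref{equiv}, the estimate \eqref{apriori} is equivalent to $\|g\|\le N\|T^ag\|$.

\emph{Step 1: finitely many Lipschitz coefficients.} Let $\varepsilon>0$. Since $\omega_{n,n}\le2^{-n/2}\cE(\omega)$, there is $M_0=M_0(d,\omega,\varepsilon)$ with the following property. For each $Q\in\cD_0$ there are kernels $k_{Q,1},\dots,k_{Q,M_0}$, chosen among the $a_x$, such that every $a_x$ with $x\in Q$ is within $\varepsilon$ of one of them.

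Let $0\le\zeta_Q\le1$ be translates of a fixed smooth function, with $\zeta_Q=1$ on $Q$ and support in the interior of the concentric double of $Q$. Divide $\cD_0$ into $2^d$ families according to the parity of the coordinates. For each family $\mathcal F$ and each $j\le M_0$, form
\[
\delta+\sum_{Q\in\mathcal F}\zeta_Q(x)\big(k_{Q,j}(y)-\delta\big).
\]
Call these coefficients $a^1,\dots,a^M$. They lie between $\delta$ and $K$, they are Lipschitz in $x$ with constant $N(d)K$, and $\min_i\|a_x-a^i_x\|\le\varepsilon$ for every $x$.

For Lipschitz coefficients between $\delta$ and $K$, the unique solvability of \eqref{eqn} and the estimate \eqref{apriori} hold for large $\lambda$; see \cite[Theorem 2.7]{DJK26} or \cite{Ryu}. Hence there are $N_1$ and $\lambda_1\ge1$, independent of $\varepsilon$, such that
\begin{equation}\label{frozen}
\|g\|\le N_1\|T^{a^i}g\|,\qquad\lambda\ge\lambda_1 .
\end{equation}

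The difference $a-a^i$ has piecewise modulus $\omega'_{n,m}=\omega_{n,m}+N(d)K2^{-2^m}$, and $\cE(\omega')<\infty$ by \eqref{split}. Let $E_i=\{x:\|a_x-a^i_x\|<2\varepsilon\}$. For $n\ge1$, use the common refinement of $\cA_{n-1}$ and $\{E_i,E_i^c\}$ as the $n$th partition. This shows that $1_{E_i}(a-a^i)$ has the piecewise modulus
\[
\omega''_{0,m}=4\varepsilon,\qquad\omega''_{n,m}=\min\{4\varepsilon,\omega'_{n-1,m}\}\quad(n\ge1).
\]
For every $\nu$, we have $\cE(\omega'')\le16\cdot2^{\nu/2}\varepsilon+\sqrt2\,\cE_\nu(\omega')$. Thus $\cE(\omega'')\to0$ as $\varepsilon\to0$, by Lemma \ref{lemE}. By Theorems \ref{thmA} and \ref{thmB} (i) and \eqref{equiv}, we can fix $\varepsilon$ so that
\begin{equation}\label{small}
\|1_{E_i}(T^{a^i}-T^a)\|\le\frac1{2N_1}\qquad\text{for all $i$ and all $\lambda\ge1$}.
\end{equation}
This also fixes $M$.

\emph{Step 2: commutators.} Let $T=T^b$ with $b\in\{a,a^1,\dots,a^M\}$. Suppose that $|\psi|\le1$ and that the mean oscillation of $\psi$ on balls of radius at most $R$ is at most $\beta$. We claim that
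\begin{equation}\label{comm}
\|[T,\psi]\|\le N\big(\beta+(\mu R)^{-\alpha/2}\big).
\end{equation}
Let $\psi_R$ be the convolution of $\psi$ with a standard mollifier supported in $B_{R/2}$. Then $|\nabla\psi_R|\le N\min\{\beta,1\}/R$. Also $\fint_B|\psi-\psi_R|\le N\beta$ on balls of radius $R/2$, and hence on larger balls. Therefore $\|\psi-\psi_R\|_{\mathrm{BMO}}\le N\beta$.

By Theorems \ref{thmA} and \ref{thmB} (i), $T$ is bounded on $L_{p,v}$ for every $v\in A_p$, with a bound controlled by $[v]_{A_p}$ and independent of $\lambda\ge1$. For a linear operator with this property, the conjugation method of Coifman, Rochberg, and Weiss gives $\|[T,h]\|\le N\|h\|_{\mathrm{BMO}}$; see \cite{ABKP}. Hence $\|[T,\psi-\psi_R]\|\le N\beta$.

For the smooth part, split the symbol of $\Lambda^{-1}$ dyadically at the frequencies $t_j=2^j\mu$, $j\ge0$. This gives $\Lambda^{-1}g=\sum_j\varphi_j^{[t_j]}*g$ for $g\in\cS$, with $\varphi_j$ bounded in $\cS$ and independent of $\mu$. By Lemma \ref{lemK} and $\lambda\le t_j^\alpha$,
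\[
Tg(x)=\sum_j\int_{\bR^d}K_j(x,z)g(x-z)\,dz,\qquad|K_j(x,z)|\le Nt_j^d(1+t_j|z|)^{-d-\alpha}.
\]
Since $|\psi_R(x-z)-\psi_R(x)|\le N(|z|/R)^{\alpha/2}$, we obtain
\[
|[T,\psi_R]g|\le N\sum_j(t_jR)^{-\alpha/2}\cM g\le N(\mu R)^{-\alpha/2}\cM g .
\]
This proves \eqref{comm}.

\emph{Step 3: the estimate.} Define
\[
\eta_i(x)=\big(2\varepsilon-\|a_x-a^i_x\|\big)_+,\qquad\psi_i=\eta_i\Big(\sum_{j=1}^M\eta_j^p\Big)^{-1/p}.
\]
Since $\max_i\eta_i\ge\varepsilon$, the $\psi_i$ are well defined. They satisfy $\sum_i\psi_i^p=1$, $\psi_i=0$ outside $E_i$, and
\[
|\psi_i(x)-\psi_i(x')|\le N\big(\|a_x-a_{x'}\|+|x-x'|\big).
\]
Take $R=\min\{R_0,\kappa\}$, and choose $\lambda_0\ge\lambda_1$ so that $(\mu R)^{-\alpha/2}\le\kappa$ for $\lambda\ge\lambda_0$. By \eqref{bmo} and \eqref{comm}, the commutators of $\psi_i$ with $T^a$ and $T^{a^i}$ have norm at most $N_2\kappa$, where $N_2$ is independent of $\kappa$, $R_0$, and $\lambda$.

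We have
\[
T^{a^i}(\psi_ig)=1_{E_i}(T^{a^i}-T^a)(\psi_ig)+\psi_iT^ag+1_{E_i}[T^a,\psi_i]g+1_{E_i^c}[T^{a^i},\psi_i]g .
\]
By \eqref{frozen} and \eqref{small},
\[
\|\psi_ig\|\le2N_1\|\psi_iT^ag\|+4N_1N_2\kappa\|g\| .
\]
Taking the $\ell_p$ norm in $i$ gives
\[
\|g\|\le2N_1\|T^ag\|+4N_1N_2M^{1/p}\kappa\|g\| .
\]
The choice $\kappa=(8N_1N_2M^{1/p})^{-1}$ proves \eqref{apriori}, and with it uniqueness.

The coefficients $ta+(1-t)\delta$, $0\le t\le1$, satisfy the same hypotheses, and the equation is solvable for $t=0$. Existence follows from Theorem \ref{thmA} and the method of continuity.\qed

\end{document}
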